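\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Singular points of sub-Riemannian minimal surfaces]
{Sub-Riemannian minimal surfaces in the $(2,3)$ case\\ and the twelve types of their singular characteristic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimal surfaces in a contact sub-Riemannian $3$-manifold are projections of generating surfaces in the horizontal spherical bundle. Shcherbakova proved that a generic singularity of the projection of a regular generating surface is a Whitney umbrella. We remove the genericity assumption. For analytic data there are exactly twelve topological types of singularities, and each occurs at every point of every structure. For smooth data there are uncountably many types, and the simple singularities that occur are exactly the umbrella and Mond's $S_k^\pm$, $B_k^\pm$ and $H_k$. The number of types remains finite if the analytic generating surface is itself singular.
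\end{abstract}
\maketitle

\section*{Introduction}

In Riemannian geometry a conformally parametrized minimal surface fails to be immersed only at isolated branch points. This paper deals with the non-immersed points of minimal surfaces in a contact sub-Riemannian manifold $(M,\Delta)$ of dimension $3$. Most of the literature concerns immersed surfaces and their {\it characteristic points}, where the surface is tangent to $\Delta$. On a $C^2$ minimal surface such points are isolated or form curves (\cite{CHMY}, \cite{Galli}). For the Heisenberg group $\mathbb H^1$, criteria for a parametrized minimal surface to be immersed or injective were given in \cite{CH}. Non-immersed points in a general $M$ were studied by Shcherbakova \cite{Shch}, by means of the following construction.

Let $X_1,X_2$ be an orthonormal frame of $\Delta$, let $X_3$ be the Reeb field, and write $[X_1,X_2]=-\sum c_{12}^kX_k$. On the bundle $\pi:S_\Delta M\to M$ of horizontal unit vectors consider the field
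$$
V=\cos\varphi\,X_1+\sin\varphi\,X_2-(c_{12}^1\cos\varphi+c_{12}^2\sin\varphi)\,\dd_\varphi .
$$
The trajectories of $V$ through a {\it generating curve} $\Gamma$ sweep out a {\it generating surface} $\mathcal W$. The minimal surfaces are the projections $W=\pi[\mathcal W]$, parametrized by $f(t,s)=\pi(e^{tV}\Gamma(s))$. Suppose that $\bar q=\Gamma(0)$ is a regular point of $\mathcal W$, that is, $\Gamma'(0)\wedge V(\bar q)\ne0$. If $f$ is not an immersion at the origin, then $q=\pi(\bar q)$ is called a {\it singular characteristic point}. Theorem 1 of \cite{Shch} says that at a {\it generic} point of this kind the characteristic points form a smooth curve and $W$ is a Whitney umbrella. Some non-generic sets of characteristic points are also described there, but the non-generic singularities of the surface are left open.

Our main result classifies all of them. Two map germs are {\it equivalent} ({\it topologically equivalent}) if they differ by germs of diffeomorphisms (homeomorphisms) of the source and the target.

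\begin{Theorem}\label{T1}
Let the sub-Riemannian structure be real-analytic.

\noindent a) At a singular characteristic point of the projection of a regular analytic generating surface, $f$ is topologically equivalent to exactly one of the following germs $(\sigma,\tau)\mapsto(\sigma,P,Q)$, where $Q_0=\tau^5-\sigma^2\tau$:
{\rm
$$
\begin{array}{r|l|l|ccc}
\text{type}&P&Q&\text{crossing}&\text{touching}&\text{triple}\\ \hline
1&\tau&0&0&0&0\\
2&\tau^2&\sigma\tau&1&0&0\\
3&\tau^2&\sigma^2\tau&0&1&0\\
4&\tau^2&\sigma^2\tau-\tau^3&2&0&0\\
5&\tau^3-\sigma\tau&Q_0+\sigma^3\tau&2&0&0\\
6&\tau^3-\sigma\tau&Q_0+(2\sigma^2-4\sigma^3)\tau^2+(\sigma^3-3\sigma^4)\tau&2&1&0\\
7&\tau^3-\sigma\tau&Q_0&0&0&1\\
8&\tau^3-\sigma\tau&Q_0+3\sigma^2\tau^2+\sigma^3\tau&4&0&0\\
9&\tau^3-\sigma\tau&Q_0+\sigma^2\tau^2&1&0&1\\
10&\tau^3-\sigma\tau&Q_0-\sigma^3\tau&4&0&0\\
11&\tau^3-\sigma\tau&\frac45\tau^5-\sigma^2\tau&0&2&0\\
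12&\sigma\tau&0&0&0&0
\end{array}
$$}
b) For every $\bar q\in S_\Delta M$, each of the twelve types is realized by such a surface at $\bar q$.
\end{Theorem}

The last three columns count the half-lines along which two sheets cross, two sheets touch without crossing, or three sheets meet. Type 2 is the Whitney umbrella.

The second result concerns smooth data. By Mond \cite{Mond}, the simple singular germs $(\real^2,0)\to(\real^3,0)$ are the umbrella, the germs
$$
S_k^\pm:\ (\sigma,\tau^2,\tau^3\pm\sigma^{k+1}\tau),\qquad
B_k^\pm:\ (\sigma,\tau^2,\sigma^2\tau\pm\tau^{2k+1}),\qquad
H_k:\ (\sigma,\sigma\tau+\tau^{3k-1},\tau^3)
$$
($k\ge1$ in the first series, $k\ge2$ in the others), a further series $C_k^\pm$, and a germ $F_4$.

\begin{Theorem}\label{T2}
Fix a $C^\infty$ structure and $\bar q\in S_\Delta M$. Consider the $C^\infty$ generating surfaces, regular at $\bar q$, for which $\pi(\bar q)$ is a singular characteristic point.

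\noindent a) In suitable coordinates on $\mathcal W$ the characteristic points are given by $\tau^2=D(\sigma)$. Every smooth germ $D$ with $D(0)=0$ occurs.

\noindent b) The simple germs that occur are exactly the umbrella and all the $S_k^\pm$, $B_k^\pm$ and $H_k$.

\noindent c) If $f$ is finitely determined, it has topological type $1$, $2$, $4$, $5$, $8$ or $10$. Without this assumption uncountably many topological types occur.
\end{Theorem}

Thus analyticity cannot be dropped from Theorem \ref{T1}. The regularity of $\mathcal W$, on the other hand, is not needed for finiteness. A {\it double pair} of $f$ is an unordered pair of distinct points with the same image.

\begin{Theorem}\label{T3}
Let the structure and $\Gamma$ be analytic, and let $\Gamma$ locally meet each trajectory of $V$ at most once. The point $\bar q$ may be a singular point of $\mathcal W$. Then either $f$ has type $12$, or its double pairs form at most six arcs issuing from the origin. The bound is attained in every structure. Only finitely many topological types occur in all structures together.
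\end{Theorem}

We do not enumerate the types in Theorem \ref{T3}, nor do we classify the non-simple germs up to diffeomorphism.

The closest earlier results concern ruled surfaces in $\real^3$, which include the minimal surfaces of $\mathbb H^1$. Martins and Nu\~no-Ballesteros \cite{MN} proved that ruled surfaces realize all simple germs and that their {\it finitely determined} singularities fall into eleven topological classes. Tanaka and Ohmoto \cite{TO} found the smooth types in generic families of non-cylindrical ruled surfaces with up to three parameters. Generic tangent surfaces of Legendre curves were classified in \cite{IMT}. In our setting the rulings need not be straight lines, and six of the twelve types contain no finitely determined germ. As in \cite{MaN} and \cite{MN}, we study a germ through a closed curve on the sphere. This idea goes back to Fukuda's cone theorem \cite{Fuk}; we prove the version that we need, which does not assume finite determinacy.

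\section{Minimal surfaces near a singular characteristic point}

Throughout, $O(g)$ denotes a smooth multiple of $g$ (an analytic one if the data are analytic). We write $g[s_1,s_2]=(g(s_2)-g(s_1))/(s_2-s_1)$, extended smoothly to $s_1=s_2$, and $h_j(t)=1+t+\dots+t^{j-1}$.

\subsection{The third order equation}
We use the classical description of a family of Legendre curves by a third order equation. Choose Darboux coordinates $(x,y,z)$ centered at $q$, with $\Delta=\ker(dy-z\,dx)$ and $dx(\bar q)>0$. The projection of the trajectory of $V$ through $\bar q$ has the form $(x,y_0(x),y_0'(x))$. Subtracting $y_0$ from $y$ and $y_0'$ from $z$, we make it the $x$-axis. Since $\pi_*V(v)=v$ for $v\in S_\Delta M$, the nearby trajectories project to the curves $(x,u(x),u'(x))$, where
\begin{equation}\label{ode}
u'''=F(x,u,u',u''),\qquad F(x,0,0,0)=0.
\end{equation}
No other property of $V$ will be used.

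Slide $\Gamma$ along $V$ into $\{x=0\}$. Then $f(x,s)=(x,u,u_x)$, where $u(\cdot,s)$ solves (\ref{ode}) and
$$
u(x,s)=c(s)-2b(s)x+a(s)x^2+O(x^3).
$$
We identify $\Gamma$ with $(a,b,c)$, an arbitrary curve germ through the origin. In the target coordinates $x$, $P=-z/2$, $Q=y-xz$ we obtain
\begin{equation}\label{gen}
P=b-xa+x^2r_1(x,\Gamma(s)),\qquad Q=c-x^2a+x^3r_2(x,\Gamma(s)),\qquad r_i(x,0)=0.
\end{equation}
Let $l,m,n$ be the orders of $a,b,c$ at $0$, possibly infinite, and let $a_j,b_j,c_j$ be the Taylor coefficients.

The point $\bar q$ is regular iff $\Gamma'(0)\neq0$, and $f$ is singular iff $m,n\ge2$. At a singular characteristic point we may therefore take $a$ as the parameter:
\begin{equation}\label{form}
P=b(s)-xs+O(x^2),\qquad Q=c(s)-x^2s+O(x^3),\qquad m,n\ge2.
\end{equation}
Since $f^*(dy-z\,dx)=u_s\,ds$, the characteristic points are the zeros of $u_s$. The genericity condition of \cite{Shch} is $n=2$.

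\subsection{Double pairs and smooth normal forms}
Let $f$ have the form (\ref{form}). The equation $P(x,\cdot)[s_1,s_2]=0$ has a unique small solution $x=X(s_1,s_2)$, and $X=b[s_1,s_2](1+O(X))$. Put
\begin{equation}\label{G}
G(s_1,s_2)=Q(X,\cdot)[s_1,s_2]=c[s_1,s_2]-b[s_1,s_2]^2+O(b[s_1,s_2]^3).
\end{equation}
Both $X$ and $G$ are symmetric. The half-plane $s_1<s_2$ parametrizes the pairs of points with the same image under $\Pi=(x,P)$. The sign of $G$ tells which point has the larger $Q$, and the zeros of $G$ are the double pairs. In $\mathbb H^1$ a similar height difference appears in \cite{CH}.

\begin{proof}[Proof of Theorem \ref{T2} a), b)]
a) We have $u_{sxx}(0,0)=2$. The critical point of $u_s(\cdot,s)$ is $X(s,s)$ and the critical value is $G(s,s)$. The Morse lemma with a parameter gives $u_s=\tau^2-D(s)$ with $D(s)=-G(s,s)$. For fixed $b$, the quantity $G(s,s)$ is a smooth function of $(s,c(s),c'(s))$, equal to $c'$ at $s=0$. Prescribing $D$ therefore amounts to a regular first order equation for $c$, which we solve with $c(0)=0$. Then $c'(0)=-D(0)=0$.

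b) If $n=2$, then $f$ is an umbrella \cite{Shch}. Let $n\ge3$.

Suppose first that $m=2$. Define source coordinates by $x=X(\sigma-\tau,\sigma+\tau)$, $s=\sigma+\tau$, and put $T=\tau^2$. The map $\Pi$ is even in $\tau$, so it is a smooth function of $(\sigma,T)$. As such it is a local diffeomorphism, because $x_\sigma=2b_2$, $P_\sigma=0$ and $P_T=b_2$ at the origin. Subtracting the even part of $Q$, we see that $f$ is equivalent to $(\sigma,\tau^2,\tau g(\sigma,\tau^2))$, where
$$
g(\sigma,\tau^2)=G(\sigma-\tau,\sigma+\tau)=(3c_3-4b_2^2)\sigma^2+c_3\tau^2+\dots
$$
The equivalence class is unchanged if we multiply $g$ by a unit, multiply $T$ by a positive function, or replace $\sigma$ by another coordinate depending on $(\sigma,T)$.

If $n=3$, then $g$ is a unit times $T-d(\sigma)$ for some $d$, and $g(\sigma,0)=-D(\sigma)$. Hence $f$ is equivalent to
\begin{equation}\label{S}
(\sigma,\ \tau^2,\ \tau^3-{\rm sgn}(c_3)D(\sigma)\tau).
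\end{equation}
If $n\ge4$, the Morse lemma with the parameter $T$ gives the form $(\sigma,\tau^2,\sigma^2\tau+E(\tau^2)\tau)$ with $E=O(T^2)$. These germs are $S_k^\pm$ if $D$ has order $k+1$, and $B_k^\pm$ if $E$ has order $k$. If $D$ or $E$ is flat, they are not finitely determined. Take $b=s^2$. Prescribing $D=\pm s^{k+1}$ gives $c_2=0$, $c_3>0$, and realizes every $S_k^\pm$. The choice $c=\pm s^{2k+1}$, $k\ge2$, gives $g=\pm T^k-4\sigma^2(1+\dots)$ and realizes every $B_k^\pm$.

Now let $m\ge3$. Use $\tau=s-xr_1$ as a coordinate and subtract $xP$ from $Q$. The $3$-jet of $f$ becomes $(x,b_3\tau^3-x\tau,c_3\tau^3)$, which is equivalent to $(x,x\tau,\tau^3)$ iff $c_3\ne0$. By \cite{Mond}, a germ with $2$-jet $(x,x\tau,0)$ is simple iff it is finitely determined and its $3$-jet is equivalent to $(x,x\tau,\tau^3)$. It is then some $H_j$, which has $\mathcal A_e$-codimension $j$ and is $(3j-1)$-determined.

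To realize $H_k$, take $b=s^{3k-1}$, $c=s^3$. Rescaling $s$ and $x$ with weights $1$ and $3k-2$, we get germs equivalent to $f$ that converge to $(x,s^{3k-1}-xs,s^3)$. By semicontinuity of the codimension, $f$ is an $H_j$ with $j\le k$. If $j<k$, then $f$ is equivalent to its Taylor polynomial of degree $3k-2$. That polynomial map is three-to-one on the complex line $x=0$. This contradicts the Mather--Gaffney criterion \cite{Wall}: off the origin, the complexification of a finitely determined analytic germ is an immersion whose only multiple points are transversal double points.
\end{proof}

\subsection{The link of a singular point}
Recall that a subanalytic germ of dimension one is a finite union of arcs issuing from the origin, its {\it half-branches} \cite{BM}. Let $f=(x,P,Q)$ be any analytic germ such that $P(0,s)\not\equiv0$ and the double pairs form finitely many half-branches. Choose a representative of $\Pi=(x,P)$ which is proper, has finite fibers, and satisfies $\Pi^{-1}(0)=\{0\}$. In the $(x,P)$-plane mark the half-axes and the half-branches formed by critical values of $\Pi$ and by images of double pairs. Let $\ell$ be a small simple loop around the origin that meets each marked half-branch once, and put $L=\Pi^{-1}(\ell)$. The {\it link} of $f$ is the map $f|_L$ into the sphere obtained by adding two points to the cylinder $\ell\times\real$.

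\begin{proposition}\label{cone}
$L$ is a circle, and $f$ is topologically equivalent to the cone over its link. In particular, germs whose links differ by homeomorphisms of the circle and the sphere are topologically equivalent.
\end{proposition}

\begin{proof}
On the disc bounded by $\ell$ choose topological polar coordinates $(\rho,\theta)$, $\rho\le1$, in which the marked half-branches are radii. Over each open sector and each marked radius $\Pi$ is a trivial covering. A sheet over an open sector extends continuously to the closed sector, because its cluster set at a boundary point is connected and finite. So $L$ is a finite graph, each $w\in L$ is the end of a unique lift $\psi(\rho,w)$ of a radius, and $\psi$ is a homeomorphism of the cone over $L$ onto a neighborhood of $0\in\real^2$. Hence $L$ is a circle.

If $w,w'$ lie over the same $\theta$, the sign of $Q(\psi(\rho,w))-Q(\psi(\rho,w'))$ does not depend on $\rho>0$. It suffices to find increasing homeomorphisms of $\real$, continuous in $(\rho,\theta)$, which send $\rho Q(w)$ to $Q(\psi(\rho,w))$ for all $w$ over $\theta$. Over a marked radius take the piecewise affine map with these nodes and with slope $1$ outside them (the identity if there are no nodes). Over a sector the sheets cut each vertical line into intervals. Identify the bounded intervals affinely with $[0,1]$, and the half-lines with standard ones by translations. In these coordinates interpolate linearly in $\theta$ between the maps on the two boundary radii, using the identity where an interval has shrunk to a point. The resulting maps are continuous in $(\rho,\theta)$ and tend uniformly to the identity as $\rho\to0$.
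\end{proof}

The links are governed by the following function.

\begin{proposition}\label{R}
Let $1\le l<m$, $n=2m-l$ and $R=h_m^2/(h_lh_n)$. Then $R(0)=1$, $R'>0$ on $(0,1)$, and $R$ has a non-degenerate local maximum $\kappa_1=m^2/(ln)$ at $t=1$. If $l=1$, then $R'(0)=1$. Moreover:
\begin{itemize}
\item if $l$ is odd and $m$ is even, then $R(-1)=0$ and $R'>0$ on $(-1,0)$;
\item if $l$ and $m$ are odd, then $R-1$ has a double zero at $-1$, and the only critical point of $R$ in $(-1,0)$ is a non-degenerate minimum, with value $\kappa_0\in(0,1)$;
\item if $l$ is even, then $R'<0$ on $(-1,0)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $k=m-l$. Then
\begin{equation}\label{Rid}
\frac1R=1-\frac{t^l(1-t^k)^2}{(1-t^m)^2}.
\end{equation}
For $|t|=e^{-2\theta}$ the absolute value of the last fraction is $(\chi_k(k\theta)/\chi_m(m\theta))^2$, where $\chi_j=\cosh$ if $t<0$ and $j$ is odd, and $\chi_j=\sinh$ otherwise. The functions $\theta\coth\theta$ and $\theta\tanh\theta$ increase, and $\tanh<\coth$. So the logarithmic derivative of $\chi_k(k\theta)/\chi_m(m\theta)$ is negative for $\theta>0$, unless $t<0$ and $l,m$ are odd. In that case it is $k\coth k\theta-m\tanh m\theta$, which falls from $+\infty$ to $k-m<0$ with negative derivative. The statements at $t=0,\pm1$ follow from Taylor's formula.
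\end{proof}

For $l=1$, $m=2$ we have $\kappa_1=4/3$. For $l=1$, $m=3$ we have $\kappa_1=9/5$, and $\kappa_0=4/5$ because $5h_3^2-4h_5=(1+3t+t^2)^2$.

\section{Topological structure of minimal surfaces at their singular points}

\subsection{The twelve types}
We prove Theorem \ref{T1} a) for an arbitrary analytic germ of the form (\ref{form}).

\vspace{5pt}
\noindent{\bf Case 1: $b\equiv c\equiv0$.} Here $P=x\tau$ for a coordinate $\tau=-s+O(x)$, and $Q=0$ on $\{x=0\}$. Thus $Q$ is constant on the fibers of $\Pi$. By Tietze's theorem, $Q=g\circ\Pi$ on a compact neighborhood of the origin, with $g$ continuous on $\real^2$. Subtracting $g$ we get type 12.

\vspace{5pt}
In all other cases we may assume $m<\infty$ (if $b\equiv0$, replace $P$ by $P+Q$) and $b_m>0$ (otherwise change the signs of $x$ and $P$). Then $P_s$ has the sign of
\begin{equation}\label{fold}
X(s,s)-x,\qquad X(s,s)=mb_ms^{m-1}+O(s^m).
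\end{equation}
Write an unordered pair as $(s_1,s_2)=(t\rho,\rho)$ with $\rho\ne0$, $-1\le t<1$. Near $t=-1$ we instead take $\rho>0$ and let $t$ vary on both sides of $-1$. By (\ref{G}),
$$
G(t\rho,\rho)={\rm const}\cdot\rho^N(\phi(t)+O(\rho)),\qquad
\phi=\begin{cases}h_n,&n<2m-1,\\ h_m^2,&n>2m-1,\\ h_n\cdot(\kappa-R),&n=2m-1.\end{cases}
$$
Here the constant is non-zero, $\kappa=c_n/b_m^2$, and $R$ is taken with $l=1$. So the double pairs form finitely many half-branches, and Proposition \ref{cone} applies. The roots of $\phi$ contribute as follows.
\begin{itemize}
\item A simple root in $(-1,1)$ gives two half-branches, one for each sign of $\rho$. A simple root at $-1$ gives one. Across each of them $G$ changes sign.
\item At a double root $-1$, the critical value in $t$ is analytic in $\rho$, so its sign is constant for small $\rho>0$. We get two half-branches with a change of sign, one without, or none.
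\item A double root at $1$ gives at most one half-branch for each sign of $\rho$, with a change of sign. Indeed, by symmetry a half-branch with $t<1$ comes with one with $t>1$, and there are at most two zeros near $1$, counted with multiplicity.
\end{itemize}

\vspace{5pt}
\noindent{\bf Case 2: $m$ is even.} By (\ref{fold}), $P(x,\cdot)$ first decreases and then increases. So the link consists of two graphs over an arc of $\ell$, joined at both ends. It is determined by the sequence of their crossings and touchings, that is, by the zeros and signs of $G$. By Proposition \ref{R}, $\phi$ has at most one root in $[-1,1]$, and it is of one of the kinds just listed. Hence the sequence is empty, or consists of one crossing, one touching, or two crossings. These are the links of types 1, 2, 3, 4.

\vspace{5pt}
\noindent{\bf Case 3: $m$ is odd and $n\ne2m-1$.} If $\phi$ has no root in $[-1,1]$, the link is a simple curve and the type is 1. Otherwise the only root is a simple one at $-1$. Along the corresponding half-branch $P_s=(m-1)b_m\rho^{m-1}+\dots\neq0$ at both points, so the change of sign of $G$ means that the two sheets cross. The link is a figure eight and the type is 2.

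\vspace{5pt}
\noindent{\bf Case 4: $m$ is odd and $n=2m-1$.} By (\ref{fold}), $\Pi$ has three sheets over a cusp-shaped region in $\{x>0\}$ and one sheet outside its closure. Let $\ell$ cross this region along the line $x=b_m\eps^{m-1}$, $\eps>0$. Put $s=\eps\tau$ and divide $P$, $Q$ by $b_m\eps^m$, $b_m^2\eps^n$. The link is obtained by closing up the plane curve
$$
K_\eps(\tau)=(\tau^m-\tau,\ \kappa\tau^n-\tau)+O(\eps),\qquad |\tau|\le2,
$$
with a simple arc. The family $K_\eps$ is analytic across $\eps=0$, and
\begin{equation}\label{sym}
K_{-\eps}(-\tau)=-K_\eps(\tau).
\end{equation}

The curve consists of three graphs over the $P$-axis, numbered $1,2,3$ by increasing $\tau$. Arc 1 comes from the left and arc 3 leaves to the right. Arcs 1 and 2 are joined at the right end of the three-sheeted interval, arcs 2 and 3 at its left end. For $i<j$ let $d_{ij}(P)$ be the height of arc $j$ above arc $i$.

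On $K_0$ the pairs with equal $P$ are $(t\tau,\tau)$ with $\tau^{m-1}h_m(t)=1$. On them the divided difference of $Q$ equals $\kappa/R(t)-1$. Hence $d_{ij}$ has the sign of $\kappa-R(t)$. For $\kappa\ne\kappa_1$ the curve $K_0$ is immersed, and two of its branches meet with the multiplicity of the corresponding root of $R=\kappa$. Three parameters with equal $P$ contain a pair with $t\ge0$ and a pair with $t<0$. By Proposition \ref{R}, $K_0$ can therefore have a triple point only if $\kappa=1$.

\vspace{3pt}
{\it (i) $\kappa\notin[\kappa_0,\kappa_1]$.} There are no double pairs, and the type is 1.

\vspace{3pt}
{\it (ii) $\kappa=1$.} The only multiple point of $K_0$ is the origin. The three arcs pass through it at $\tau=-1,0,1$, with slopes $2,1,2$, and $d_{13}''(0)>0$. To its left their order from below is $1,3,2$. For any curve $C^2$-close to $K_0$, all multiple points lie over a small interval on which
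$$
d_{12}'<0,\qquad d_{23}'>0,\qquad d_{13}''>0.
$$
Let $P_{12}$, $P_{23}$ be the zeros of $d_{12}$, $d_{23}$ in this interval. Put $\mu=\min d_{13}$ and $\nu=d_{13}(P_{12})$, so that $\mu\le\nu$. Since $d_{13}=d_{12}+d_{23}$, the number $P_{12}-P_{23}$ has the sign of $\nu$, and so does $d_{13}$ on the closed interval between these two points.

A half-turn of the plane exchanges the roles of arcs 1 and 3, and of left and right. So if $\nu\ge0$, we may assume that the interval $\{d_{13}\le0\}$ lies in $\{P\le P_{23}\}$. The signs of $\mu$ and $\nu$ now determine the sequence in which the arcs meet from left to right, and hence the link. A bar denotes a touching:
$$
\begin{array}{c|c|c|c|c|c|c}
(\mu,\nu)&(+,+)&(0,+)&(0,0)&(-,+)&(-,0)&(-,-)\\ \hline
\text{meetings}&23,12&\overline{13},23,12&123&13,13,23,12&13,123&13,12,23,13\\
\text{type}&5&6&7&8&9&10
\end{array}
$$
To check the last row, write the models 5--10 as
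$$
Q=Q_0+\alpha\tau^2+\beta\tau=\sigma P+(P+\alpha)\tau^2+\beta\tau .
$$
Their rescaled slices $\sigma=\eps^2$ are close to $K_0$ with $m=3$. The three roots $\tau_i$ of $\tau^3-\sigma\tau=P$ sum to zero, so $d_{ij}=(\tau_j-\tau_i)(\beta-(P+\alpha)\tau_k)$, where $k$ is the third index. Thus $\nu$ has the sign of $\beta(1-\tau_2/\tau_3)$, that is, of $\beta$. Likewise $\mu$ has the sign of the minimum of $\beta-\alpha\tau+\sigma\tau^2-\tau^4$ on $3\tau^2\le\sigma$. This gives the signs shown; for model 6 the last polynomial has a double root at $\tau=\sigma$.

\vspace{3pt}
{\it (iii) $\kappa_0<\kappa<1$ or $1<\kappa<\kappa_1$.} The curve $K_0$ is an immersion with transversal double points only. Its isotopy class is constant on each of the two intervals and is also that of $K_\eps$. So we may take $\kappa$ near $1$ and apply (ii) to $K_0$. For $\kappa>1$ we have $d_{13}>0$, which gives type 5. For $\kappa<1$ we have $d_{13}(0)<0$, and $P_{23}=-P_{12}$ by (\ref{sym}). So $\nu<0$ and the type is 10.

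Label the four crossings of link 10 by $A,B,C,D$ from left to right. The curve passes them in the order $ABDCBACD$. Hence this link has no face bounded by one edge, and at most two faces bounded by two edges (bigons).

\vspace{3pt}
{\it (iv) $\kappa=\kappa_1$.} The only root of $\phi$ is the double root $1$. So all $d_{ij}$ are positive, except that $d_{23}$ may change sign once near the left end and $d_{12}$ once near the right end. With no crossing the type is 1, and with one it is 2. With two the sequence is $23,12$, and the type is 5.

\vspace{3pt}
{\it (v) $\kappa=\kappa_0$.} The multiple points of $K_0$ are two ordinary tangencies, exchanged by $\tau\mapsto-\tau$. When $\kappa$ increases they open into two bigons. So the closed-up curve $K_0$ is link 10 with both of its bigons contracted to points. This does not depend on $m$, and $m=3$ shows that it is link 11.

Near each tangency the two branches of $K_\eps$ are, in suitable coordinates, graphs whose difference has a non-degenerate critical point. The critical value is analytic in $\eps$. By (\ref{sym}), if it vanishes identically at one tangency then it does at the other, and the type is 11. Otherwise, for small $\eps>0$, each tangency either opens into a bigon or disappears. Two bigons give type 10, and none gives type 1. There are just two closed curves on the sphere with two crossings. They are link 4, whose faces have $1,1,2,4$ edges, and link 5, whose faces have $1,1,3,3$ edges. So one bigon gives type 4.

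\vspace{5pt}
It remains to see that the types are distinct. Type 12 is the only one that contracts a curve. The numbers of crossing, touching and triple half-lines are topological invariants, and they separate the other types except for the pairs $4,5$ and $8,10$. The faces of the link correspond to the local components of the complement of the image, and its edges to the local components of the image minus the multiple half-lines. So the numbers of edges of the faces are invariants too. Link 4 has a bigon and link 5 has none. Link 8 has a face with one edge, to the right of its last crossing, and link 10 has none. This proves Theorem \ref{T1} a). \hfill$\square$

\begin{proof}[Proof of Theorem \ref{T2} c)]
A finitely determined $f$ is equivalent to one of its Taylor polynomials, which again has the form (\ref{form}). So it has one of the twelve types. The Mather--Gaffney criterion excludes touching and triple half-lines, and type 12.

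For the second claim take $b=s^2$ and prescribe a function $D\ge0$, flat at $0$, whose zero set is a given countable compact set $\Lambda\ni0$. The map (\ref{S}) fails to be locally injective exactly on $\Lambda\times\{0\}$. The Cantor--Bendixson rank of $0$ in $\Lambda$ is therefore a topological invariant of $f$, and it can be any countable ordinal.
\end{proof}

\subsection{Realization of the types}
We prove Theorem \ref{T1} b) for an arbitrary analytic equation (\ref{ode}). By the preceding subsection, the following curves with $a=s$ give seven of the types. (For type 3, note that $G$ is a unit times $(s_1+s_2)^2$.)
$$
\begin{array}{c|ccccccc}
(b,c)&(s^3,0)&(s^2,s^2)&(s^2,0)&(s^2,s^3)&(s^3,\frac32s^5)&(s^3,\frac9{10}s^5)&(0,0)\\ \hline
\text{type}&1&2&3&4&5&10&12
\end{array}
$$
For the other five we prescribe a curve of self-intersection instead. We work in the coordinates $(x,y,z)$. The slope of a slice $x={\rm const}$ is
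\begin{equation}\label{slope}
Q_s/P_s=2x-2u_s/u_{xs}.
\end{equation}

\noindent{\bf Types 6, 7, 8.} Let $\gamma(x)=(x,Y(x),Z(x))$, where $Y=Ax^3+O(x^4)$ and $Z=Bx^2$. Let $w(s)=2s+O(s^2)$, and let $u(\cdot,s)$ be the solution of (\ref{ode}) with
$$
(u,u_x,u_{xx})=(Y(s^2),Z(s^2),w(s))\quad\text{at }x=s^2.
$$
Since $u(\cdot,0)\equiv0$,
\begin{equation}\label{exp}
u=Y(s^2)+Z(s^2)(x-s^2)+\tfrac12w(s)(x-s^2)^2+O\big(s(x-s^2)^3\big).
\end{equation}
The leading terms of $a,b,c$ are $s,s^3,s^5$, so we are in Case 4 (ii). For $x>0$, arcs 1 and 3 pass through $\gamma(x)$, at $s=\mp\sqrt x$. Differentiating the initial conditions gives $u_s=2s(Y'-Z)$ and $u_{xs}=2s(Z'-w)$ there. By (\ref{slope}), at $\gamma(x)$,
$$
d_{13}=0,\qquad {\rm sgn}\,d_{13}'={\rm sgn}\,(Y'(x)-Z(x)).
$$
The points with $s=O(x)$ lie on arc 2. For them (\ref{exp}) gives $u=sx^2+O(x^4)$ and $u_x=2sx+O(x^3)$. So at $\gamma(x)$, before rescaling,
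$$
d_{12}=(B/2-A)x^3+O(x^4).
$$

Take $w=2s$. For $Y=x^3$, $Z=3x^2$ we get $d_{13}'=0$ and $d_{12}\ne0$, so $\mu=0<\nu$ and the type is 6. For $Y=Z=0$ arc 2 passes through $\gamma(x)$ at $s=0$, so $\mu=\nu=0$ and the type is 7. For $Y=2x^3$, $Z=5x^2$ we get $d_{13}'>0$ and $d_{12}>0$. Then $P_{12}$ lies to the right of $\gamma(x)$, so $\mu<0<\nu$ and the type is 8.

\vspace{5pt}
\noindent{\bf Type 9.} Take $Y=x^3+\lambda x^4$ and $Z=2x^2$. Then $d_{13}'>0$ at $\gamma(x)$, so $\mu<0$. We choose $\lambda$ and $w$ so that arc 2 also passes through $\gamma(x)$, which means $\nu=0$.

For small $(\xi,\eta)$ the implicit function theorem gives a solution $v$ of (\ref{ode}), analytic in $(\xi,\eta)$, with
$$
v(\xi)=Y(\xi),\qquad v'(\xi)=Z(\xi),\qquad v'[\xi,\eta]=Z[\xi,\eta]=2(\xi+\eta).
$$
It vanishes for $\xi=\eta=0$, and its linear part in $(\xi,\eta)$ does not depend on $\lambda$. The curve $(x,v,v')$ passes through $\gamma(\eta)$ if $J:=Y[\xi,\eta]-v[\xi,\eta]$ vanishes. By the trapezoid rule, $v[\xi,\eta]$ equals $\xi^2+\eta^2$ minus $(\xi-\eta)^2/12$ times a mean value of $v'''$. Thus $J=\xi\eta$ up to terms of order at least $3$, and the coefficient of $\eta^3$ is $\lambda$ plus a constant. Choose $\lambda$ so that this coefficient is $-1$. Then
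$$
J(\eta^2T,\eta)=\eta^3(T-1+O(\eta)).
$$
So $J$ vanishes on an analytic curve $\xi=s^2$, $\eta=s+O(s^2)$. Along it put $w(s)=v''(\xi)=2s+O(s^2)$. With this $w$ we have $f(\eta(s),s)=\gamma(\eta(s))$, and for $s>0$ this point lies on arc 2.

\vspace{5pt}
\noindent{\bf Type 11.} Take the horizontal curve $\gamma(s)=(s^2,2s^5,5s^3)$. Let $u(\cdot,s)$ be the solution through $\gamma(s)$ with $u_{xx}=\omega s$ there. After division by $s^3$ and $s^5$, the conditions that it also pass through $\gamma(ts)$ read
$$
5(t^3-1)=\omega(t^2-1)+O(s),\qquad 2(t^5-1)=5(t^2-1)+\tfrac12\omega(t^2-1)^2+O(s).
$$
For $s=0$, eliminating $\omega$ gives $(1-t)^3(1+3t+t^2)=0$. The root $t_0=(\sqrt5-3)/2$ is simple, and it gives $\omega_0=5(\sqrt5-1)$. So there is an analytic solution $t(s)$, $\omega(s)$ with these initial values. For the resulting surface the leading terms of $a,b,c$ are $\frac12\omega_0s$, $\frac12(\omega_0-5)s^3$, $\frac12(\omega_0-6)s^5$. After the normalization $a=s$ we find $\kappa=\omega_0(\omega_0-6)/(\omega_0-5)^2=4/5$, so we are in Case 4 (v).

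The two source curves $x=s^2$ and $x=t(s)^2s^2$ are both mapped onto $\gamma$. Since $\gamma$ is horizontal, $u_s=0$ on both. By (\ref{slope}) the two branches of each slice are tangent at their common point. Thus the tangencies persist and the type is 11. This completes the proof of Theorem \ref{T1}. \hfill$\square$

\subsection{Singular points of the generating surface}

\begin{proof}[Proof of Theorem \ref{T3}]
Now $\Gamma=(a,b,c)$ is any injective analytic germ. If $b\equiv c\equiv0$, then $a$ is a topological parameter and Case 1 gives type 12. Assume this is not so. Write $\hat a=a(s_2)-a(s_1)$, and similarly $\hat b$, $\hat c$. Apply Hadamard's lemma to $r_1,r_2$ in (\ref{gen}) and solve the equations of a double pair for $\hat b,\hat c$. They become
\begin{equation}\label{pair}
\hat b=\zeta\hat a,\qquad \hat c=e\,\zeta^2\hat a .
\end{equation}
Here $\zeta=x+O(x^2)$ replaces $x$ as an unknown, and $e=e(\zeta,\Gamma(s_1),\Gamma(s_2))=1+O(\zeta)$ is analytic. Injectivity gives $\hat a\ne0$ at a double pair, so we may assume $l<\infty$. Put $(s_1,s_2)=(t\rho,\rho)$ as before. It suffices to bound the number of solutions $(\zeta,t)$, with $\zeta$ in a fixed small interval, for each small value of $|\rho|$.

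\vspace{3pt}
{\it Suppose that $j=\min(m,n)\le l$.} Then (\ref{pair}) forces $h_j(t)$ to be small, so $j$ is even and $t$ is near $-1$. Replace $t$ by the coordinate $\tau=\hat c/\rho^j$ if $n=j$, and by $\tau=\hat b/\rho^j$ otherwise. Let $A,B,C$ be the values of $\hat a,\hat b,\hat c$ at $\tau=0$; they are functions of $\rho$. One of the equations (\ref{pair}) determines $\tau$ as an analytic function of $(\zeta,\rho)$. Since $\hat a=A+O(\rho^j\tau)=A+O(\zeta\hat a)$, we have $\hat a=A(1+O(\zeta))$. The other equation becomes
$$
B=A(\zeta+O(\zeta^2))\quad\text{if }n=j,\qquad
C=A(\zeta^2+O(\zeta^3)+O(\rho\zeta))\quad\text{if }n>j.
$$
As $A\neq0$ at a double pair, there are at most two solutions.

\vspace{3pt}
{\it Suppose that $l<\min(m,n)$.} Substitute $\zeta=\hat b/\hat a$. We must count the zeros of $\Phi=\hat a\hat c-e\hat b^2$. Where $h_l(t)\ne0$, the function $\zeta=O(\rho)$ is analytic and
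$$
\Phi={\rm const}\cdot\rho^N(1-t)^2(\phi(t)+O(\rho)).
$$
Here $\phi$ is $h_lh_n$, $h_m^2$ or $\kappa h_lh_n-h_m^2$ according as $l+n$ is less than, greater than or equal to $2m$, and $\kappa=a_lc_n/b_m^2$. So for fixed $\rho$ the number of solutions near a point $t_0$ is at most the order of $\phi$ at $t_0$.

This bound also holds for $t_0=-1$ and even $l$. To see this, use the complex coordinate $\tau=\hat a/\rho^l$ and write
$$
\hat b/\rho^l=B(\rho)+O(\rho\tau),\qquad \hat c/\rho^l=C(\rho)+O(\rho\tau),\qquad \zeta=B/\tau+O(\rho),
$$
where $B(0)=0$. If $B\equiv0$, then $\zeta$ is analytic and nothing changes. Otherwise fix a small $\delta>0$ and let $\rho\to0^+$. The solutions with $|\zeta|<\delta/2$ and $|\tau|<\delta$ lie in the annulus $|B|/\delta<|\tau|<\delta$, on whose closure $\Phi$ is holomorphic. On the outer circle the winding number of $\Phi$ is the order of $\phi$ at $-1$. On the inner circle put $\eta=B/\tau$, so that $|\eta|=\delta$. Then
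$$
\Phi=\rho^{2l}B\tau\,\big(C/B-\eta\,e(\eta,0,0)+o(1)\big).
$$
The quotient $C/B$ has a finite or infinite limit. If the limit is not zero, the last factor has winding number $0$ for $\delta$ small enough. If it is zero, the winding number is $-1$. In both cases the winding number of $\Phi$ on the inner circle is non-negative, and the argument principle gives the bound.

If $l+n\ne2m$, the only possible root of $\phi$ in $[-1,1]$ is $-1$, of order at most two. Let $l+n=2m$. We claim that the roots in $(-1,1]$ give at most two half-branches for each sign of $\rho$. For $\kappa\ne1$ this follows from Proposition \ref{R}, since by symmetry the double root $1$ gives at most one. For $\kappa=1$ the only such root is $0$. The derivative $\dd_t\Gamma(t\rho)$ is divisible by $t^{l-1}$, and hence so is $\dd_t\Phi$. By (\ref{Rid}), $\dd_t\Phi$ is $\rho^Nt^{l-1}$ times a unit near $t=0$, and Rolle's theorem proves the claim.

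By Proposition \ref{R}, the order of $\phi$ at $-1$ is at most two, unless $l,m$ are even and $\kappa=\kappa_1$. (For even $l,m$ the function $R$ is even.) In the exceptional case the order is four, and the only other root is $1$. The total is thus at most $4+2$ or $2+4$.

To attain six, take $\Gamma=(s^2,s^4+s^5,\frac54s^6)$. Since $1<\kappa<\kappa_1=4/3$, there are two simple roots in $(-1,1)$, which give four half-branches. For $t=-1+\rho T$ with $T\ne0$ we have $\zeta=O(\rho^2)$ and
$$
\Phi=\rho^{10}\big(15T^2-(4T+2)^2+O(\rho)\big).
$$
The two simple non-zero roots of the quadratic give two more.

Finally, Proposition \ref{cone} applies, with $P$ and $Q$ interchanged if $b\equiv0$. The link is a closed curve on the sphere that identifies at most six pairs of points. Up to homeomorphisms there are finitely many such curves.
\end{proof}

\subsection{Example: a family of minimal surfaces in $\mathbb H^1$}
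Let $X_1=\dd_{x_1}-\frac{x_2}2\dd_{x_3}$ and $X_2=\dd_{x_2}+\frac{x_1}2\dd_{x_3}$. In the coordinates $x=x_1$, $y=\frac12x_1x_2-x_3$, $z=x_2$, equation (\ref{ode}) is $u'''=0$, and the remainders in (\ref{form}) vanish. The curves $\Gamma=(s,s^3,\kappa s^5)$ generate the minimal surfaces
$$
(x,P,Q)=(x,\ s^3-xs,\ \kappa s^5-x^2s),\qquad D(s)=(9-5\kappa)s^4 .
$$
Their types are:
$$
\begin{array}{c|c|c|c|c|c|c}
\kappa&(-\infty,\frac45)&\frac45&(\frac45,1)&1&(1,\frac95)&[\frac95,\infty)\\ \hline
\text{type}&1&11&10&7&5&1
\end{array}
$$
For every $\kappa<9/5$ the characteristic points form two tangent curves in the source, $x=(3\pm\sqrt{9-5\kappa})s^2$. So this one configuration of singular curves, which was observed in \cite{Shch}, occurs on surfaces of five different topological types.

\end{document}
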